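\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\ve}{\varepsilon}
\newcounter{para}[section]
\renewcommand{\thepara}{\arabic{section}.\arabic{para}}
\newcommand{\para}{\medskip\refstepcounter{para}\noindent{\bf(\thepara)}\quad}
\newenvironment{pf}{\noindent{\em Proof:} }{\hfill$\square$\medskip}
\newtheorem{theo}{Theorem}
\newtheorem{pr}{Proposition}

\title{The Bubble Algebra:\\ Exceptional Structure over an Arbitrary Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the bubble algebra $T^N_n$ up to isomorphism, for any
number of colours, over any field and at all values of the loop
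weights. Its basic algebra has a basis, read off from the digits of the
propagating numbers, in which every product is a basis element or zero.
From this we obtain the submodule lattices of the standard modules, the
Loewy series of the projective modules, the quiver with relations, and
the blocks.

We also decide which blocks are of finite, tame and wild representation
type.
\end{abstract}

\section{Introduction}

The bubble algebra $T^N_n$ is a Temperley--Lieb algebra whose lines come
in $N$ colours, lines of different colours being free to cross. Grimm
and Martin \cite{GM} introduced it as a diagram model for the algebras
with which Grimm and Pearce \cite{GP} had built solvable dilute and
two-colour lattice models. Each colour has a loop weight
$\delta_c=q_c+q_c^{-1}$. The main result of \cite{GM}, proved for two
colours, is that the algebra is semisimple, with the standard modules as
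its simple modules, when no $q_c$ is a root of unity. Its structure at
roots of unity was posed there as an open problem.

Part of that problem has since been solved. Jegan \cite{Je} proved that
the algebra is cellular, found tensor products of Temperley--Lieb
algebras among its idempotent subalgebras, and studied homomorphisms
between standard modules. Hmaida \cite{H1,H2} obtained, over
$\mathbb{C}$, the decomposition and Cartan matrices, the blocks and the
radical series of the standard modules. These invariants do not
determine the algebra, and they leave positive characteristic aside.

More is known for one colour. The complex case is classical
\cite{Ma,GW}. Over any field the decomposition numbers and simple
dimensions are known \cite{CGM,An,Sp}, and Martin, Sen\'ecal and Spencer
\cite{MSS} have recently found the submodule structure of the standard
modules. Tubbenhauer and Wedrich \cite{TW}, and then Sutton,
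Tubbenhauer, Wedrich and Zhu \cite{STWZ}, presented the associated
category of tilting modules by generators and relations, with
coefficients coming from generalised Jones--Wenzl projectors.

In this paper we solve the problem of \cite{GM} with no restriction on
$n$, $N$, the field or the loop weights. We write down an algebra $A$
with all structure constants $0$ or $1$, and prove that $T^N_n$ is an
explicit algebra of block matrices over $A$ (Theorem~\ref{main}).
Standard modules, projective modules and blocks can then be read off. We
go on to find the representation type of every block
(Theorem~\ref{type}), which says when the indecomposable modules can be
classified. For example, with two colours at complex roots of unity and
loop weights not both zero, the algebra is tame for exactly two values
of $n$ and wild for all larger ones. We know of no earlier determination
of the representation type in positive characteristic, even for one
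colour.

The proof of the structure theorem is elementary, but it borrows several
ideas. Building an algebra one digit at a time is suggested by Donkin's
tensor product formula \cite{Do}. Miemietz and Turner \cite{MT} did this
for the blocks of the Schur algebras $S(2,r)$, obtaining a monomial
basis and a grading. Theirs is the closest antecedent of our
construction, and corresponds under Ringel duality to one colour with
$q=\pm1$. Producing a Temperley--Lieb action from a bilinear form and an
eigenvalue equation follows Etingof and Ostrik \cite{EO}. Our proof of
faithfulness uses the triangularity of cup diagrams in the spin chain
(cf.\ \cite{FK}).

\section{Diagram algebras and digit algebras}

\para
Let $K$ be a field of characteristic $p$, where we write $p=\infty$ for
characteristic zero. For $\delta\in K$ put $\delta=q+q^{-1}$ with $q$ in
an extension of $K$. The numbers $[a]=q^{a-1}+q^{a-3}+\dots+q^{1-a}$ and
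$\gamma_a=q^a+q^{-a}$ lie in $K$, and both sequences satisfy
$f_{a-1}+f_{a+1}=\delta f_a$. Let $\ell\ge2$ be the least positive
integer with $[\ell]=0$, or $\infty$ if there is none. Thus $\ell=2$
exactly when $\delta=0$, and $\ell=p$ when $\delta=\pm2$. If $\ell$ is
finite then $q^\ell=\pm1$.

The Temperley--Lieb category $\mathcal{T}(\delta)$ has objects $X^k$,
$k\ge0$, and the non-crossing pair diagrams as bases of its morphism
spaces. As a $K$-linear monoidal category it is generated by a cup and a
cap, subject to the two straightening relations and to the loop having
value $\delta$. Let $S(k,\mu)$ be the quotient of $\Hom(X^\mu,X^k)$ by
the diagrams with fewer than $\mu$ propagating lines.

\para
Fix $\delta_1,\dots,\delta_N\in K$, with corresponding
$\ell_1,\dots,\ell_N$. For a colouring $\tau$ of $n$ points let
$\tau[c]$ count the points of colour $c$. A bubble diagram consists of
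colourings of the top and bottom edges and one non-crossing diagram in
each colour. So the algebra of \cite{GM} and its standard modules are
\begin{equation}\label{def}
T^N_n=\bigoplus_{\tau,\tau'}\bigotimes_c
\Hom_{\mathcal{T}(\delta_c)}(X^{\tau'[c]},X^{\tau[c]}),\qquad
\Delta_n(\mu)=\bigoplus_\tau\bigotimes_c S(\tau[c],\mu_c).
\end{equation}
Here $\mu$ runs over the set $\Lambda$ of vectors in $\N_0^N$ whose
coordinate sum $|\mu|$ is one of $n,n-2,\dots$. We call the case in
which $n$ is even and positive and all $\delta_c=0$ {\em degenerate}.
Put $\Lambda^0=\Lambda\setminus\{0\}$ in that case and
$\Lambda^0=\Lambda$ otherwise. The unit vectors are denoted $\ve_c$.

\para
Let $2\le m\le\infty$ and $\sigma(a)=m-a$. A {\em letter} of radix $m$
is a quadruple $(a,a';i,j)$ of integers with $0\le a,a'<m$ and
$i,j\in\{0,1,2\}$ such that
\begin{equation}\label{dist}
|a'-\sigma^j(a)|=\begin{cases}1&\text{if } i=1,\\0&\text{if } i=0,2,\end{cases}
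\end{equation}
except that $(0,0;0,2)$ and $(0,0;2,0)$ are {\em not} letters. For
$m=\infty$ we require $j=0$.

Put $m_0=\ell$, $m_k=p$ for $k\ge1$, and $\pi_k=m_0\cdots m_{k-1}$.
Every $v\in\N_0$ has an expansion $v=\sum v_k\pi_k$ with digits
$0\le v_k<m_k$ (all digits after an infinite radix are zero). A {\em
monomial} is a triple $(v,v';J)$, with $J=(j_0,j_1,\dots)$ a finitely
supported sequence, such that
\[
(v_k,v'_k;j_k,j_{k+1})\ \text{ is a letter of radix $m_k$, for every } k\ge0.
\]
We call $v,v'$ its vertices and $J$ its degree. The {\em composite} of
$(v,v';J)$ and $(v',v'';J')$ is the triple $(v,v'';J+J')$, and similarly
for letters and for longer chains. The {\em digit algebra} $Z=Z(\ell,p)$
has the monomials as a $K$-basis. The product of two monomials is their
composite if this is defined and is a monomial, and is zero otherwise.

\begin{pr}\label{assoc}
The algebra $Z$ is associative. The product of a composable chain of
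monomials is its composite if that is a monomial, and zero otherwise.
\end{pr}
\begin{pf}
It suffices to show that if the composite of a chain of letters is a
letter, then so is the composite $(a,a';i,j)$ of any initial segment;
final segments are symmetric. A letter with $i=0$ just applies the
isometry $\sigma^j$. So (\ref{dist}) holds for the segment if $i\le1$.
If $i=2$, all remaining letters have $i=0$, and (\ref{dist}) is
inherited from the whole chain. Next, the only letter of the form
$(0,a';0,j)$ is $(0,0;0,0)$. Hence the segment cannot give $(0,0;0,2)$,
and if it gave $(0,0;2,0)$ then so would the whole chain.
\end{pf}

\para\label{facts}
The monomials with $J=0$ are orthogonal idempotents $e_v=(v,v;0)$.
Exchanging $v$ and $v'$ is an anti-automorphism $*$. The only letters
with $a=a'=0$ are $(0,0;0,0)$ and $(0,0;2,2)$, so $J$ vanishes above the
leading digits and each $e_vZe_{v'}$ is finite dimensional. Grade
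$Z=Z^0\oplus Z^1\oplus Z^2$ by $j_0$. Summing the congruences
$v_k+v'_k\equiv j_k+m_kj_{k+1}$ with weights $\pi_k$ gives
\begin{equation}\label{parity}
v+v'\equiv j_0\pmod 2.
\end{equation}
The only letters with $a=0$ and $i$ even are again $(0,0;0,0)$ and
$(0,0;2,2)$, so
\begin{equation}\label{zero}
e_0Z^0=Ke_0,\qquad e_0Z^2=0.
\end{equation}

Put $B=\bigoplus_{v,v'\ge1}e_vZ^0e_{v'}$ and $P_v=e_vB$. Since $B$ is
non-negatively graded by $\sum_k j_k$, with only the $e_v$ in degree
zero, the $P_v$ have local endomorphism rings and are pairwise
non-isomorphic. With $B_c$ formed from $(\ell_c,p)$, define
\[
A=\bigoplus_{\lambda,\mu\in\Lambda^0}\ \bigotimes_c\
e_{\lambda_c+1}B_c\,e_{\mu_c+1}.
\]
We call its basis elements monomials too, and write $e_\lambda$ for its
idempotent monomials.

\para
For $v\ge1$ with leading digit $v_r$, let
$\supp v=\{v_r\pi_r\pm v_{r-1}\pi_{r-1}\pm\dots\pm v_0\}$. Different
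choices of signs on the non-zero digits give different positive
integers. Put
\[
\chi_v=\sum_{w\in\supp v}(t^w-t^{-w})
=(t^{v_r\pi_r}-t^{-v_r\pi_r})\prod_{k<r,\ v_k\ne0}(t^{v_k\pi_k}+t^{-v_k\pi_k}).
\]
As $\chi_v$ has leading term $t^v$, there are unique integers $\nu(k,v)$
with
\begin{equation}\label{nu}
(t+t^{-1})^k(t-t^{-1})=\sum_{v\ge1}\nu(k,v)\chi_v .
\end{equation}
Clearly $\nu(k,k+1)=1$, and $\nu(k,v)=0$ unless $k+1-v$ is even and
non-negative. With $\nu_c$ formed from $(\ell_c,p)$, put
\[
d_\lambda=\sum_{n_1+\dots+n_N=n}\frac{n!}{n_1!\cdots n_N!}\prod_c\nu_c(n_c,\lambda_c+1).
\]

\section{Categories and the structure theorem}

We shall make $\mathcal{T}(\delta)$ act on projective $B$-modules, with
$Z^1$ playing the part of a line. The definition of $Z$ does not mention
$\delta$. The loop weight enters through a choice of generator for
$Z^2$.

\subsection{Cups and caps}

\para
Write $v=a+\ell b$ with $0\le a<\ell$. Splitting off the first letter, a
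monomial of $Z$ becomes $(a,a';i,j)\otimes x'$, where $x'$ is a monomial
in $Z'^{\,j}$ and $Z'=Z(p,p)$. Products are taken factor by factor. Now
$Z'$ is the digit algebra of $\delta'=\gamma_\ell=\pm2$, and primes on
$\omega,\xi,\eta,\chi,B$ will refer to this loop weight. Put
$\theta=-q^\ell=\pm1$, so that $[\ell-a]=\theta[a]$. Define
$\omega_v\in e_vZ^2e_v$ recursively by $\omega_0=0$ and
\begin{equation}\label{omega}
\omega_v=\begin{cases}
\theta^b[a]\,(a,a;2,0)\otimes e_b+\gamma_a\,(a,a;2,2)\otimes\omega'_b&(a\ne0),\\
(0,0;2,2)\otimes\omega'_b&(a=0).
\end{cases}
\end{equation}
If $\ell=\infty$ then $b=0$ throughout, $\theta^b=1$, and the terms in
$\omega'_b$ are absent.

\begin{pr}\label{dual}
For each $v\ge0$ there is a finite family of pairs
$\xi_\alpha\in e_vZ^1e_{u_\alpha}$, $\eta_\alpha\in e_{u_\alpha}Z^1e_v$,
with all $u_\alpha\ge1$, such that the following hold.
\begin{itemize}
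\item[(a)] $\omega_vx=x\omega_{v'}$ for $x\in e_vZ^0e_{v'}$. For
$v\ge1$, multiplication by $\omega_v$ is a bijection $e_vZ^0\to e_vZ^2$.
\item[(b)] $\eta_\alpha\xi_\beta$ is $\omega_{u_\alpha}$ if
$\alpha=\beta$, and zero otherwise.
\item[(c)] $\sum_\alpha\xi_\alpha B=\bigoplus_{u\ge1}e_vZ^1e_u$.
\item[(d)] $\sum_\alpha\xi_\alpha\eta_\alpha=\delta\,\omega_v$.
\item[(e)] $\sum_\alpha\chi_{u_\alpha}=(t+t^{-1})\chi_v$ for $v\ge1$.
For $v=0$ there is one pair, with $u_\alpha=1$.
\end{itemize}
\end{pr}
\begin{pf}
We use induction on $v$, for all loop weights at once. We have $b<v$
unless $v=0$, and for $v=0$ the argument uses nothing about $Z'$ but
$\omega'_0=0$.

(a) The case $v=0$ follows from (\ref{zero}). Let
$x=(a,a';0,j)\otimes x'$ with $x'\in e_bZ'^{\,j}e_{b'}$. If $a=0$ then
$a'=j=0$, and both claims follow by induction. Suppose $a\ne0$. Then
$a'=\sigma^j(a)$, and $b'\equiv b+j$ by (\ref{parity}), so
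$\theta^b[a]=\theta^{b'}[a']$. Hence the first terms of (\ref{omega})
contribute equally to $\omega_vx$ and $x\omega_{v'}$. The second terms
contribute nothing unless $j=0$, and then they agree by induction.
Finally $\omega_vx$ is $\pm[a]\,(a,a';2,j)\otimes x'$ plus terms with
larger $j$. Since $[a]\neq0$, the map is bijective.

We now attach pairs to each $h=a\pm1$ with $h\ge0$.
\begin{itemize}
\item If $0<h<\ell$, take one pair, with $u=h+\ell b$:
\[
\xi=(a,h;1,0)\otimes e_b,\qquad
\eta=\theta^b[h]\,(h,a;1,0)\otimes e_b+\gamma_h\,(h,a;1,2)\otimes\omega'_b .
\]
\item If $h=0$, take no pair when $b=0$. When $b\ge1$ take two, with
$u=\ell b$:
\begin{align*}
\xi&=(1,0;1,0)\otimes e_b,& \eta&=(0,1;1,2)\otimes\omega'_b,\\
\xi&=(1,0;1,2)\otimes\omega'_b,& \eta&=(0,1;1,0)\otimes e_b .
\end{align*}
\item If $h=\ell$, take one pair for each pair $\xi',\eta'$ belonging to
$b$, with $u=\ell u'$:
\[
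\xi=(\ell-1,0;1,1)\otimes\xi',\qquad \eta=(0,\ell-1;1,1)\otimes\eta' .
\]
\end{itemize}

(b) The first letters occurring in an $\eta$ attached to $h$ and a $\xi$
attached to $h'$ have the forms $(\sigma^jh,a;1,j)$ and
$(a,\sigma^{j'}h';1,j')$. By (\ref{dist}) their composite is a letter
only if $h=h'$. For $0<h<\ell$, the product $\eta\xi$ is the expression
(\ref{omega}) for $\omega_u$. For $h=0$ the diagonal products are
$(0,0;2,2)\otimes\omega'_b=\omega_u$, and the others involve the
non-letters $(0,0;2,0)$ and $(0,0;2,4)$. For $h=\ell$ use induction.

(c) Take a monomial $(a,a';1,j)\otimes x'$ ending at a non-zero vertex,
and put $h=\sigma^j(a')$, so that $h=a\pm1$. If $0<h<\ell$, the monomial
is $\xi\cdot\big((h,a';0,j)\otimes x'\big)$. Otherwise $a'=0$, so $x'$
ends at a non-zero vertex. If $h=0$ then $j$ is even, so $b\ge1$ by
(\ref{zero}), and $x'$ lies in $e_bB'$ or, by (a), in $\omega'_bB'$. If
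$h=\ell$ then $j=1$, and $x'\in\sum\xi'B'$ by induction. In each case
the monomial lies in $\sum\xi B$.

(d) Let $a\ne0$. The pairs attached to $h$ contribute
\[
\theta^b[h]\,(a,a;2,0)\otimes e_b+\gamma_h\,(a,a;2,2)\otimes\omega'_b .
\]
This is immediate for $0<h<\ell$. For $h=0$ it holds because $[0]=0$ and
$\gamma_0=2$. For $h=\ell$ it holds by induction, because $[\ell]=0$ and
$\gamma_\ell=\delta'$. The recursion for $[a]$ and $\gamma_a$ now gives
the total $\delta\omega_v$. If $a=0$, only $h=1$ occurs, and it
contributes $\gamma_1(0,0;2,2)\otimes\omega'_b=\delta\omega_v$.

(e) The statement for $v=0$ is clear. For $v\ge1$ we have
\begin{equation}\label{chirec}
\chi_v=\begin{cases}
t^a-t^{-a}&(b=0),\\
\chi'_b(t^\ell)&(a=0),\\
(t^a+t^{-a})\chi'_b(t^\ell)&(a,b\ne0).
\end{cases}
\end{equation}
So the pairs attached to $h$ contribute $t^h-t^{-h}$ if $b=0$, and
$(t^h+t^{-h})\chi'_b(t^\ell)$ if $b\ge1$. Summing over $h$ gives the
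claim.
\end{pf}

\para
By (a), (b) and (c), the right side of (c) is isomorphic to
$\bigoplus_\alpha P_{u_\alpha}$. Let $M$ be the $B$-bimodule
$\bigoplus_{v,u\ge1}e_vZ^1e_u$. By (a), the rule
$xy=\omega_v\langle x,y\rangle$, for $x\in e_vM$ and $y\in M$, defines a
bimodule map $M\otimes_BM\to B$. This is the cap. With the pairs
belonging to $v\ge1$ we have
\begin{equation}\label{snake}
y=\sum_\alpha\xi_\alpha\langle\eta_\alpha,y\rangle\quad(y\in e_vM),\qquad
x=\sum_\alpha\langle x,\xi_\alpha\rangle\eta_\alpha\quad(x\in Me_v).
\end{equation}
The first identity follows from (b) and (c). It shows that $My=0$
implies $y=0$. Applying $*$, we see that $xM=0$ implies $x=0$. The two
sides of the second identity pair equally with every $y$, by the first,
so they are equal.

Define the cup by $e_v\mapsto\sum_\alpha\xi_\alpha\otimes\eta_\alpha$.
For $g\in e_vBe_{v'}$, with $\beta$ indexing the pairs belonging to
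$v'$, (\ref{snake}) gives
\[
\sum_\beta g\xi_\beta\otimes\eta_\beta
=\sum_{\alpha,\beta}\xi_\alpha\otimes\langle\eta_\alpha g,\xi_\beta\rangle\eta_\beta
=\sum_\alpha\xi_\alpha\otimes\eta_\alpha g .
\]
So the cup extends to a bimodule map $B\to M\otimes_BM$. The identities
(\ref{snake}) are the straightening relations, and (d) says that a loop
has value $\delta$. We therefore have a monoidal functor
$X^k\mapsto M^{\otimes k}$. Multiplying by $e_1$ on the left gives a
functor
\[
F:\mathcal{T}(\delta)\to\{\text{right $B$-modules}\},\qquad F(X^k)=e_1M^{\otimes k}.
\]

\subsection{The structure of $T^N_n$}

\begin{theo}\label{onecolour}
The functor $F$ is fully faithful, and
$F(X^k)\cong\bigoplus_vP_v^{\oplus\nu(k,v)}$.
\end{theo}
\begin{pf}
The decomposition follows from Proposition~\ref{dual}(e) and (\ref{nu}).
Bending lines to the right identifies $\Hom(X^k,X^{k'})$ with
$\Hom(X^0,X^{k+k'})$, and cup and cap do the same, compatibly, for the
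images under $F$. So it is enough to consider
\[
F:\Hom(X^0,X^k)\to\Hom_B(P_1,F(X^k))=F(X^k)e_1 .
\]

{\em The dimensions agree.} We claim that $\dim e_1Be_v$ is the
coefficient of $t$ in $\chi_v$. A monomial of $e_1Be_v$ is
$(1,a;0,j)\otimes x'$ with $x'\in e_0Z'^{\,j}e_b$. If $b=0$, then
(\ref{parity}) and (\ref{zero}) leave only $e_1$, as required. If
$b\ge1$, then (\ref{zero}) forces $j=1$ and so $a=\ell-1$. Also
$e_0Z'^{\,1}e_b\cong e_1B'e_b$, by Proposition~\ref{dual} at the vertex
$0$. By (\ref{chirec}) the coefficient of $t$ obeys the same recursion,
which proves the claim. Hence $\dim F(X^k)e_1$ is the coefficient of $t$
in (\ref{nu}), and this is the number of non-crossing pairings of $k$
points.

{\em The map is injective.} Suppose $f\neq0$ and $F(f)=0$. Over $K(q)$
consider the spin chain representation $\rho$, with cup
$q|{+-}\rangle+|{-+}\rangle$ and cap
$\langle{+-}|+q^{-1}\langle{-+}|$. Order sign words lexicographically,
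with $-<+$. The largest word in the image of a pairing has $+$ at the
left end of each arc, and determines the pairing. So $\rho(f)\ne0$. Let
$s$ be the least word occurring in $\rho(f)$; half of its signs are $+$.

In the word $s(-)^k$ read $+$ and $-$ as opening and closing brackets,
and join matched pairs by caps. Every $+$ is matched, so this gives a
diagram $g:X^{2k}\to X^k$. The entry of $\rho(g)$ from $s'(-)^k$ to
$(-)^k$ is $1$ for $s'=s$. It vanishes unless $s'(-)^k$ arises from
$s(-)^k$ by exchanging the ends of some caps, and then $s'\le s$. Hence
$g\circ(f\otimes1_{X^k})$ has a non-zero diagonal entry at $(-)^k$. All
diagrams but the identity annihilate this word, so the identity has
non-zero coefficient in $g\circ(f\otimes1_{X^k})$.

But $F$ annihilates this element, since
$F(f\otimes1)=F(f)\otimes_B1$. So the identity of $F(X^k)$ factors
through a sum of modules $F(X^{k'})$ with $k'<k$. This is impossible, as
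$P_{k+1}$ is a summand of $F(X^k)$ and of none of these.
\end{pf}

\begin{theo}\label{main}
For every field $K$, all $n$ and $N$, and all
$\delta_1,\dots,\delta_N\in K$,
\[
T^N_n\;\cong\;\bigoplus_{\lambda,\mu\in\Lambda^0}
\mathrm{Mat}_{d_\lambda\times d_\mu}(e_\lambda Ae_\mu),
\]
with matrix multiplication on the right. All these $d_\lambda$ are
positive. Thus $A$ is the basic algebra of $T^N_n$, and the simple
module $L(\lambda)$ has dimension $d_\lambda$. In particular $T^N_n$
depends on the loop weights, up to isomorphism, only through
$\ell_1,\dots,\ell_N$.
\end{theo}
\begin{pf}
By (\ref{def}) and Theorem~\ref{onecolour}, $T^N_n$ is the endomorphism
algebra of the $\bigotimes_cB_c$-module
\[
\bigoplus_\tau\bigotimes_cF_c(X^{\tau[c]})\cong
\bigoplus_{\lambda\in\Lambda}\Big(\bigotimes_cP_{\lambda_c+1}\Big)^{\oplus d_\lambda}.
\]
It remains to see when $d_\lambda>0$. The identity of $X^k$ factors
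through $X^{k+2}$ if $k\ge1$ (use a zigzag) or if $\delta\ne0$ (use a
loop). So $d_\lambda>0$ whenever some colour has $\lambda_c>0$ or
$\delta_c\ne0$: give that colour the $n-|\lambda|$ spare points. If
$\delta=0$ and $k>0$, every composite $X^0\to X^k\to X^0$ vanishes, so
$\nu(k,1)=0$. Hence $d_0=0$ in the degenerate case.
\end{pf}

\section{Combinatorics and representation theory}

We now identify $T^N_n$-modules with $A$-modules.

\subsection{Standard modules}

\para\label{desc}
Call a letter {\em descending} if $i,j\le1$ and $a'=\sigma^j(a)-i$. Call
a monomial $(v,w;J)$ of $B$ descending if all its letters are. At a
non-zero digit of $v$ all four pairs $(j_k,j_{k+1})$ are possible, while
a zero digit forces $j_k=j_{k+1}$. So $J$ is the indicator function of a
union of intervals $(k,k']$, where $k<k'$ are successive positions of
non-zero digits of $v$. Telescoping gives
$w=\sum_k(-1)^{j_{k+1}}v_k\pi_k$. Thus there is exactly one descending
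monomial from $v$ to each $w\in\supp v$, and there are no others.

\begin{pr}\label{factor}
Every monomial of $B$ is a product $d\,d'^*$ with $d,d'$ descending.
\end{pr}
\begin{pf}
We split the letters, starting above the leading digits and working
down. Suppose given a letter $(a,a';i,j)$ and a splitting $j=j'+j''$
with $j',j''\in\{0,1\}$. By (\ref{dist}) there is a splitting $i=i'+i''$
with $i',i''\in\{0,1\}$ and
$\sigma^{j'}(a)-i'=\sigma^{j''}(a')-i''$. Call this number $h$. We need
$0\le h<m$. If $i=1$, then $h$ is the smaller of two distinct numbers in
$[0,m]$. If $i=0$, failure means $h=m$, which forces the non-letter
$(0,0;0,2)$. If $i=2$, failure means $h=-1$, which forces the non-letter
$(0,0;2,0)$.
\end{pf}

\begin{theo}\label{standard}
Let $\mu\in\Lambda$. As an $A$-module, $\Delta_n(\mu)$ has as a basis
the tuples of descending monomials $(\lambda_c+1,\mu_c+1;J_c)$ with
$\lambda\in\Lambda^0$. Hence $[\Delta_n(\mu):L(\lambda)]$ is $1$ if
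$\mu_c+1\in\supp(\lambda_c+1)$ for all $c$, and $0$ otherwise. The
submodules are the spans of the subsets of this basis that are upward
closed for the componentwise order on $(J_1,\dots,J_N)$.
\end{theo}
\begin{pf}
Put $D(w)=Be_w/\sum_{u<w}Be_uBe_w$. The module $F(X^{w-1})$ is $P_w$
plus summands $P_u$ with $u<w$. Factoring through such $P_u$ is the same
as factoring through objects $X^{k'}$ with $k'<w-1$. Therefore
$S(k,w-1)\cong F(X^k)\otimes_BD(w)$. By Proposition~\ref{factor},
non-descending monomials vanish in $D(w)$. So $\dim e_vD(w)$ is at most
the coefficient of $t^w$ in $\chi_v$. On the other hand
$\dim S(k,w-1)$ is the coefficient of $t^w$ in (\ref{nu}). Taking
$k=v-1$ shows that equality holds, and the basis follows from
(\ref{def}).

Each $e_\lambda\Delta_n(\mu)$ has dimension at most one, so submodules
are spanned by basis elements. Multiplication can only increase the
degree. Conversely let $(a,h;i,j)$ and $(a',h;i',j')$ be descending
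letters with $i\le i'$ and $j\le j'$. Then
$\sigma^{j'}(a')-\sigma^j(a)=i'-i$, so $(a',a;i'-i,j'-j)$ is a letter.
Hence a basis element generates all those above it.
\end{pf}

For $N=1$ this recovers the submodule structure found in \cite{MSS}, and
over $\mathbb{C}$ it refines the radical series of \cite{H1}.

\subsection{Projective modules and the quiver}

\para
The radical of $A$ is spanned by the non-idempotent monomials. Its
$r$th power is spanned by the products of $r$ of them. Moreover left
multiplication by a monomial is injective on the monomials it does not
annihilate, so the socle series of $Ae_\mu$ is also spanned by
monomials. Order the monomials of $Ae_\mu$ by putting $x\le yx$ whenever
$y$ is a monomial and $yx\ne0$.

Call a non-idempotent monomial an {\em arrow} if it is not a product of
two such. With Proposition~\ref{assoc} we have shown the following.

\begin{pr}\label{loewy}
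Each monomial $x\in e_\lambda Ae_\mu$ contributes one factor
$L(\lambda)$ to the projective module $Ae_\mu$. Counting from $0$, its
radical layer is the length of a longest chain from $e_\mu$ to $x$, and
its socle layer is the length of a longest chain starting at $x$. The
algebra $A$ is the path algebra on its arrows, subject to two kinds of
relation: a path is zero if its composite is not a monomial, and paths
with the same composite are equal.
\end{pr}

\begin{theo}\label{quiver}
The arrows of $A$ are the following. There is one each way between
$\lambda,\mu\in\Lambda^0$ whenever $\mu=\lambda-2v_k\pi_k\ve_c$, where
$v_k$ is a non-zero digit of $v=\lambda_c+1$ other than the leading one,
and
\[
v_{k+1}\ne0\qquad\text{or}\qquad n-|\mu|<2\pi_{k+1}.
\]
In the degenerate case there is in addition an arrow from $2\ve_c$ to
$2\ve_{c'}$ for all $c,c'$ if $n=2$, and a loop at each $2\ve_c$ if
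$n>2$ and $p=2$.
\end{theo}
\begin{pf}
First allow all of $\Lambda$ as vertices. This set is closed under
lowering a coordinate by an even amount. By Proposition~\ref{factor} an
arrow is therefore, up to $*$, a descending monomial $(v,w;J)$ in a
single colour.

Suppose $J$ consists of several of the intervals of (\ref{desc}). Let
$J_1$ be the highest, and $(v,u;J_1)$ the corresponding descending
monomial. Given descending letters $(a,h;i,j)$ and $(a,h_1;i_1,j_1)$
with $i_1\le i$ and $j_1\le j$, the quadruple $(h_1,h;i-i_1,j-j_1)$ is a
letter provided that $j_1=j$ or $i_1=0$. This proviso holds at every
position, by the choice of $J_1$. So our monomial factors through $u<v$.

There remains a single interval $(k,k']$, with $w=v-2v_k\pi_k$. If
$k'=k+1$, that is $v_{k+1}\ne0$, then $\sum j_r=1$ and we have an arrow.
Otherwise consider a proper factorisation with first factor $(v,u;J_1)$.
As $(0,a';0,1)$ is never a letter, $J_1$ is an interval $(k,r]$ with
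$k<r<k'$. The digits of $u$ are then forced, and $u=w+2\pi_r$. For
$r=k+1$ the second factor is the descending monomial of $u$ with
interval $(k+1,k']$. So a factorisation exists exactly when
$|\mu|+2\pi_{k+1}\le n$.

In the degenerate case, deleting the vertex $0$ can only create arrows
that are paths of length two through $0$. By the above, the neighbours
of $0$ are the $2\ve_c$. For $c\ne c'$ the only other factorisation of
the path from $2\ve_c$ to $2\ve_{c'}$ passes through
$2\ve_c+2\ve_{c'}$, which needs $n>2$. For $c=c'$ the path is
$(3,3;(0,2,0,\dots))$. Another factorisation must pass through the
vertex with digits $u_0=1$, $u_1=2$, which needs $n>2$ and $p>2$.
\end{pf}

For $N=1$, $q=1$ and $p$ odd, compare the result of Kleshchev and Sheth
\cite{KS} on extensions for two-part partitions.

\subsection{Blocks}

\para
Given $k$ and $0<a<m_k$, put $v(b)=b\pi_{k+1}+\sigma^b(a)\pi_k$ for
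$b\ge0$, with $\sigma$ of radix $m_k$ (only $b=0$ is allowed if
$m_k=\infty$). These increasing sequences partition the positive
integers. In a monomial of $B$ starting at $v(b)$, the letters below
position $k$ are $(0,0;0,0)$. The letter at $k$ is
$(\sigma^ba,\sigma^{b+j}a;0,j)$. The remaining letters form a monomial
of $Z'^{\,j}$ from $b$ to some $b'$, which is arbitrary if $m_k$ is
finite. By (\ref{parity}) the monomial ends at $v(b')$. So each sequence
spans a direct summand of $B$, isomorphic to $Z'$, or to $e_0Z'e_0=K$ if
$m_k=\infty$.

Let $\kappa\in\Lambda$ be such that every $\kappa_c+1$ has just one
non-zero digit, and let $v^c$ be the sequence starting at $\kappa_c+1$.
Put
\[
\Gamma_\kappa=\Big\{\bb:\ \sum_c(v^c(b_c)-1)\le n\Big\}\subset\N_0^N .
\]
This is a finite order ideal. For $\Gamma\subset\N_0^N$ write
$Z'_\Gamma=\bigoplus_{\bb,\bb'\in\Gamma}\bigotimes_ce_{b_c}Z'e_{b'_c}$.

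\begin{pr}\label{blocks}
The blocks of $A$ are the algebras $Z'_{\Gamma_\kappa}$, except that in
the degenerate case the origin is deleted from
$\Gamma_0=\{\bb:|\bb|\le n/2\}$.
\end{pr}
\begin{pf}
Only connectedness remains to be shown. If the lowest non-zero digit of
$b$ is at $k$, then $(b,b-1;J)$ is a monomial for $J$ the indicator of
$[0,k]$. This joins every vertex to the origin. If the origin is
deleted, there is still a monomial from $\ve_c$ to $\ve_{c'}$.
\end{pf}

\para\label{small}
From the definition, the monomials of $Z'$ between vertices $b\le p$ are
the $e_b$, one monomial $x_{b,b'}$ with $j_0=1$ whenever $|b-b'|=1$, and
one loop $y_b$ with $j_0=2$ for each $b\ge1$. The non-zero products of
non-idempotents among them are
\[
x_{b,b-1}x_{b-1,b}=y_b\quad(b\ge1),\qquad
x_{b,b+1}x_{b+1,b}=y_b\quad(0<b<p-1).
\]
In particular a block is semisimple only when $\Gamma_\kappa=\{0\}$. So
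for $N\ge2$ the algebra $T^N_n$ is semisimple exactly when
$n<\min_c\ell_c$. In characteristic zero this description covers all of
$Z'$, and gives more.

\begin{pr}
In characteristic zero a block $Z'_\Gamma$ with $0\in\Gamma$ is Koszul,
and
\[
\sum_r\dim\Ext^r(L(\bb),L(\bb'))\,z^r=
\sum_{\mathbf{a}\in\Gamma,\ \mathbf{a}\ge\bb,\bb'}z^{2|\mathbf{a}|-|\bb|-|\bb'|}.
\]
\end{pr}
\begin{pf}
Grade by the sum of the $j_0$. Right multiplication by the $x_{b-1,b}$
gives a linear resolution $0\to Z'e_0\to\dots\to Z'e_b$ of the standard
module with basis $e_b,x_{b+1,b}$. Take tensor products and restrict to
$\Gamma$. Since $\Gamma$ is an order ideal, this gives linear projective
resolutions of the standard modules of $Z'_\Gamma$, and $*$ gives the
same on the right. The block is cellular \cite{Je} and every cell labels
a simple module, so it is quasi-hereditary \cite{GL}. A positively
graded quasi-hereditary algebra whose left and right standard modules
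have linear resolutions is Koszul \cite{ADL}.

For a Koszul algebra the required matrix is $C(-z)^{-1}$, where $C(z)$
is the graded Cartan matrix. Here $C=DD^{T}$, where
$D_{\bb\mathbf{a}}=z^{|\bb|-|\mathbf{a}|}$ if
$\bb-\mathbf{a}\in\{0,1\}^N$, and is zero otherwise. The inverse of
$D(-z)$ has entries $z^{|\bb|-|\mathbf{a}|}$ for all $\mathbf{a}\le\bb$.
The formula follows.
\end{pf}

\section{On the representation type of $T^N_n$}

In this section $K$ is algebraically closed, and `tame' excludes finite
type. Call $\{0,\ve_c,\dots,R\ve_c\}$ a {\em segment} of length $R$.
Call the union of two segments of positive length, on different axes, a
{\em hook}; the two segments are its arms.

\begin{theo}\label{type}
A block $Z'_\Gamma$ with $0\in\Gamma$ is
\begin{itemize}
\item of finite type if $\Gamma$ is a segment of length at most $p$;
\item tame if $\Gamma$ is a hook whose arms have length at most $p$,
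when $p>2$, or length $1$, when $p=2$;
\item wild otherwise.
\end{itemize}
The block with deleted origin is of finite type if $N=1$ and $n\le2p$,
tame if $(N,n)=(2,2)$ or $(N,n,p)=(1,6,2)$, and wild otherwise.
\end{theo}

\para
We use the following facts. Passing to an idempotent subalgebra cannot
make the type worse \cite{Er}. A path algebra of a connected acyclic
quiver is of finite type for a Dynkin graph, tame for an extended Dynkin
graph, and wild otherwise, and an algebra with radical square zero has
the type of its separated quiver \cite{Er}.

An algebra is {\em special biserial} if at most two arrows start and at
most two end at each vertex, and each arrow has non-zero product with at
most one arrow on each side. Such an algebra is not wild, and is of
finite type if it has no bands \cite{WW}. A band is a reduced cyclic
walk along arrows and their formal inverses that avoids zero paths and
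both sides of each commutativity relation.

An algebra that degenerates to a non-wild algebra is not wild
\cite{Ge}. This applies to the associated graded algebra of a
filtration.

Finally, an algebra graded by $\mathbb{Z}^r$ has a Galois cover. Its
objects are the pairs (vertex, $g\in\mathbb{Z}^r$), and its morphisms
from $g$ to $g'$ are the elements of degree $g'-g$ between the given
vertices. If a finite full subcategory of the cover is wild, so is the
algebra \cite{DS}.

\para {\em Finite cases.}
By (\ref{small}), a segment of length at most $p$ gives a special
biserial algebra. A band would turn at its largest vertex $b+1$, and so
would contain $x_{b,b+1}x_{b+1,b}$ or its inverse. This path is zero or
one side of a commutativity relation, so there are no bands. Deleting
the origin preserves finite type.

\para {\em Tame cases.}
The vertices $\ve_1,\ve_2$ span an algebra with radical square zero and
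separated quiver $\tilde A_3$. So hooks, and the case $(N,n)=(2,2)$, are
of infinite type.

Let $p>2$ and take a hook with arms of length between $2$ and $p$. Give
weight $1$ to the arrows at the origin, weight $2$ to the other arrows
and to the two monomials between $\ve_1$ and $\ve_2$, and weight $4$ to
the loops $y$. By (\ref{small}) the weight of a non-zero product is at
least the sum of the weights, so we have a filtration. In the associated
graded algebra the paths $\ve_c\to0\to\ve_c$ vanish, and the same arrows
still generate. It is therefore special biserial, and the hook is tame.
Hooks with shorter arms, and the case $(N,n)=(2,2)$, give idempotent
subalgebras of these. The multiplication table for $\{0,\ve_1,\ve_2\}$
does not depend on $p$, so the argument covers it for $p=2$ as well.

For $(N,n,p)=(1,6,2)$ the vertices are $b=1,2,3$. By
Theorem~\ref{quiver} the arrows are $y_1$, $\alpha=(1,3;(0,1))$,
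$\beta=(3,2;(1,0))$, $\alpha^*$ and $\beta^*$. They satisfy
$y_1^2=\alpha\alpha^*=\beta^*\beta=0$ and $y_1\alpha=\alpha\beta\beta^*$.
So $y_1\alpha$ and $\alpha^*y_1$ vanish in the associated graded algebra
of the radical filtration, which is therefore special biserial. The type
is infinite because $e_3Z'e_3\cong K[x,y]/(x^2,y^2)$.

\para {\em Wild cases.}
After renumbering the colours, every remaining block contains one of the
following sets of vertices.
\[
\begin{array}{ll@{\qquad}ll}
\text{(i)}&\ve_1,\ \ve_2,\ \ve_3;&
\text{(v)}&\ve_1,\ 2\ve_1,\ \ve_1+\ve_2,\ \ve_2;\\
\text{(ii)}&0,\ \ve_1,\ \ve_2,\ \ve_1+\ve_2;&
\text{(vi)}&0,\ \ve_1,\ 2\ve_1,\ \ve_2,\text{ with }p=2;\\
\text{(iii)}&0,1,2,3\text{ on an axis, }p=2;&
\text{(vii)}&1,2,3,4\text{ on an axis, }p=2.\\
\text{(iv)}&p-2,\dots,p+1\text{ on an axis, }p>2;&&
\end{array}
\]
Indeed an order ideal that is neither a segment nor a hook contains (i)
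or (ii), and arms that are too long give (iii), (iv) or (vi). The block
with deleted origin contains (i), (v), or one of (iv) and (vii),
according as $N\ge3$, $N=2$ or $N=1$.

In case (i) the radical has square zero and the separated quiver is the
complete bipartite graph $K_{3,3}$, which is wild. In each other case we
give a wild tree whose path category is a full subcategory of a cover.
The gradings used determine the monomials between the given vertices. So
there are two things to check: the arrows and maximal paths must give
monomials, and no monomial may join two points not joined by a path.
Degrees are non-negative, so the second check concerns only
componentwise comparable points.

{\em Cases (ii) and (iii).} Take the tree
\begin{gather*}
(-1,0)\to(0,0)\to(1,0)\to(1,1),\\
(1,0)\leftarrow(1,-1)\to(2,-1)\to(3,-1)\leftarrow(3,-2)\to(4,-2)\to(5,-2),
\end{gather*}
which properly contains $\tilde E_8$. In (ii) grade by the two indices
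$j_0$, and put the vertex $(g_1\bmod2,\,g_2\bmod2)$ at $(g_1,g_2)$. In
(iii) grade by $(j_0,j_1)$, and put there the vertex with these two
binary digits, the lower digit first. Along the maximal paths the
degrees are $(2,1)$, $(0,2)$, $(2,0)$, $(0,1)$ and $(2,0)$. They give
\[
y_1\otimes x_{0,1},\quad e_1\otimes y_1,\quad y_1\otimes e_1,\quad
e_1\otimes x_{0,1},\quad y_1\otimes e_0
\]
in (ii), and monomials from $1$ to $3$, $3$ to $3$, $3$ to $3$, $1$ to
$3$ and $1$ to $1$ in (iii). All comparable points are joined by paths.

{\em Cases (iv) and (v).} Take the star $\tilde D_4$ with arrows
$(-1,0),(0,-1)\to(0,0)\to(1,0),(0,1)$, and add $(0,-1)\to(1,-1)$. Grade
and place vertices as follows.
\[
\begin{array}{c|c|cccc}
&\text{grading}&(0,0)&(\pm1,0)&(0,\pm1)&(1,-1)\\\hline
\text{(iv)}&(j_0,j_1)&p-1&p-2&p+1&p\\
\text{(v)}&\text{the two }j_0&\ve_1&2\ve_1&\ve_1+\ve_2&\ve_2
\end{array}
\]
In (iv) the four paths through the centre have first letters
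$(p-2,p-2;2,0)$, $(p-2,1;1,1)$, $(1,p-2;1,1)$ and $(1,1;0,2)$, and are
monomials. In (v) they are $y_2\otimes e_0$, $x_{2,1}\otimes x_{0,1}$,
$x_{1,2}\otimes x_{1,0}$ and $e_1\otimes y_1$. The only comparable pair
not joined by a path is $(1,-1),(1,0)$. It would need the non-letter
$(0,p-2;0,1)$ in (iv), and a monomial from $0$ to $2$ with $j_0=0$ in
(v).

{\em Case (vi).} Grade by the two $j_0$ and by $j_1$ of the first
colour. Take the same star in the plane $g_3=0$, with $0$ at the centre,
$\ve_1$ at $(\pm1,0,0)$ and $\ve_2$ at $(0,\pm1,0)$. Add the arrow from
$(-1,0,0)$ to $2\ve_1$ at $(0,0,1)$. By (\ref{small}) the paths through
the centre are non-zero. There are no further morphisms, as there is no
monomial from $0$ to $2$.

{\em Case (vii).} Grade by $(j_0,j_1,j_2)$ and write the position as a
subscript. Take
\begin{gather*}
3_{(2,0,0)}\leftarrow2_{(1,0,0)}\leftarrow3_{(0,0,0)}\to1_{(0,1,0)}
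\leftarrow1_{(-2,1,0)}\to3_{(-2,2,0)}\leftarrow2_{(-3,2,0)},\\
3_{(0,0,0)}\to4_{(1,1,1)},\qquad 4_{(-3,1,-1)}\to3_{(-2,2,0)} .
\end{gather*}
This tree properly contains $\tilde D_7$. Its arrows are monomials, and
its one longer path is $(3,3;(2,0,0))$. Every other comparable pair
would need $j_0>2$ or the non-letter $(0,0;0,1)$. This completes the
proof of Theorem~\ref{type}. \hfill$\square$

\para
We spell out two consequences. For $N=1$, a block is of infinite type
when $v(p+1)\le n+1$. For $k=0$ the values of $v(p+1)$ are
$(p+1)\ell+a$ with $0<a<\ell$. They have both parities unless $\ell=2$,
and then the least even value is $2p(p+1)+2$. Hence:

\begin{pr}
The Temperley--Lieb algebra $T^1_n$ is of finite type if $n<(p+1)\ell$,
or if $\ell=2$, $n$ is odd and $n<2p(p+1)$. It is tame if $\ell=p=2$ and
$n=6$. In all other cases it is wild.
\end{pr}

Now let $N=2$ and $p=\infty$. A block involves both axes only if
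$\kappa_1+1=\ell_1-x$ and $\kappa_2+1=\ell_2-y$ with $x,y\ge1$ and
$x+y\equiv n-s\pmod2$, where $s=\ell_1+\ell_2$. It contains both $\ve_1$
and $\ve_2$ when $n\ge s-2+|x-y|$, and it contains $\ve_1+\ve_2$ when
$n\ge s-2+x+y$. Taking $x+y=2$ or $3$ gives:

\begin{pr}
Let $K=\mathbb{C}$, and let $\ell_1,\ell_2$ be finite and not both $2$.
Then $T^2_n$ is of finite type for $n\le\ell_1+\ell_2-3$, tame for
$n=\ell_1+\ell_2-2$ and $n=\ell_1+\ell_2-1$, and wild for
$n\ge\ell_1+\ell_2$.
\end{pr}

\section{Conclusions and discussion}

Theorem~\ref{main} gives the multiplication table of the bubble algebra
in every specialisation. Over a given field, each block is determined up
to Morita equivalence by an order ideal in $\N_0^N$. The colours
interact only through the shape of this ideal. That is enough to change
the representation theory: over $\mathbb{C}$ one colour always gives
finite type, whereas two colours at roots of unity, with loop weights
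not both zero, soon give wild type. For such lattice models one cannot
expect a list of all indecomposable modules, and the modules on which a
particular transfer matrix acts must be analysed individually.

We have computed the higher extension groups only in characteristic
zero, and only for blocks containing the origin. In the other cases
Proposition~\ref{loewy} reduces each of them to linear algebra over the
prime field, but we do not give a closed formula.

\begin{thebibliography}{99}\small
\bibitem{ADL} I. \'Agoston, V. Dlab and E. Luk\'acs, Quasi-hereditary
extension algebras, {\em Algebr. Represent. Theory} {\bf6} (2003) 97--117.
\bibitem{An} H. H. Andersen, Simple modules for Temperley--Lieb algebras
and related algebras, arXiv:1709.00248.
\bibitem{CGM} A. Cox, J. Graham and P. Martin, The blob algebra in
positive characteristic, {\em J. Algebra} {\bf266} (2003) 584--635.
\bibitem{Do} S. Donkin, On tilting modules for algebraic groups, {\em
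Math. Z.} {\bf212} (1993) 39--60.
\bibitem{DS} P. Dowbor and A. Skowro\'nski, On Galois coverings of tame
algebras, {\em Arch. Math.} {\bf44} (1985) 522--529.
\bibitem{Er} K. Erdmann, {\em Blocks of Tame Representation Type and
Related Algebras}, Lecture Notes in Math. 1428, Springer, 1990.
\bibitem{EO} P. Etingof and V. Ostrik, Module categories over
representations of $SL_q(2)$ and graphs, {\em Math. Res. Lett.} {\bf11}
(2004) 103--114.
\bibitem{FK} I. Frenkel and M. Khovanov, Canonical bases in tensor
products and graphical calculus for $U_q(\mathfrak{sl}_2)$, {\em Duke
Math. J.} {\bf87} (1997) 409--480.
\bibitem{Ge} C. Geiss, On degenerations of tame and wild algebras, {\em
Arch. Math.} {\bf64} (1995) 11--16.
\bibitem{GW} F. Goodman and H. Wenzl, The Temperley--Lieb algebra at
roots of unity, {\em Pacific J. Math.} {\bf161} (1993) 307--334.
\bibitem{GL} J. Graham and G. Lehrer, Cellular algebras, {\em Invent.
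Math.} {\bf123} (1996) 1--34.
\bibitem{GM} U. Grimm and P. P. Martin, The bubble algebra: structure of
a two-colour Temperley--Lieb algebra, {\em J. Phys. A} {\bf36} (2003)
10551; arXiv:math-ph/0307017.
\bibitem{GP} U. Grimm and P. A. Pearce, Multi-colour braid-monoid
algebras, {\em J. Phys. A} {\bf26} (1993) 7435.
\bibitem{H1} M. Hmaida, The bubble algebras at roots of unity,
arXiv:1701.07292.
\bibitem{H2} M. Hmaida, {\em Representation Theory of Algebras Related
to the Bubble Algebra}, PhD thesis, University of Leeds, 2016; see also
arXiv:1701.08411.
\bibitem{Je} M. Jegan, {\em Homomorphisms between Bubble Algebra
Modules}, PhD thesis, City University London, 2013.
\bibitem{KS} A. Kleshchev and J. Sheth, On extensions of simple modules
over symmetric and algebraic groups, {\em J. Algebra} {\bf221} (1999)
705--722; corrigendum {\bf238} (2001) 843--844.
\bibitem{Ma} P. P. Martin, {\em Potts Models and Related Problems in
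Statistical Mechanics}, World Scientific, 1991.
\bibitem{MSS} S. Martin, C. Sen\'ecal and R. A. Spencer, Cell modules
for the Temperley--Lieb algebra in mixed characteristic,
arXiv:2601.17445.
\bibitem{MT} V. Miemietz and W. Turner, Homotopy, homology, and $GL_2$,
arXiv:0809.0988; see also arXiv:0809.0982 and arXiv:1106.5411.
\bibitem{Sp} R. A. Spencer, The modular Temperley--Lieb algebra,
arXiv:2011.01328.
\bibitem{STWZ} L. Sutton, D. Tubbenhauer, P. Wedrich and J. Zhu, $SL_2$
tilting modules in the mixed case, arXiv:2105.07724.
\bibitem{TW} D. Tubbenhauer and P. Wedrich, Quivers for $SL_2$ tilting
modules, {\em Represent. Theory} {\bf25} (2021) 440--480.
\bibitem{WW} B. Wald and J. Waschb\"usch, Tame biserial algebras, {\em
J. Algebra} {\bf95} (1985) 480--500.
\end{thebibliography}

\end{document}
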